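\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cX{\mathcal X}
\def\ft{\mathfrak t}
\def\fa{\mathfrak a}
\def\fh{\mathfrak h}
\def\fu{\mathfrak u}

\begin{document}

\title{Transverse holonomy of irregular Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the restricted transverse holonomy groups of compact irregular Sasaki manifolds, with no curvature assumption. In dimension $2n+1$ they are exactly the groups $U(m)$ with $n/2<m\le n$. If $m<n$, then the frequency ratios of the Reeb flow are totally real algebraic numbers and the fundamental group has a normal free abelian subgroup of rank at least four. Conversely, all totally real frequency ratios occur. This settles a question of He and Sun: a compact irregular Sasaki manifold is irreducible if it is simply connected, but not in general. We also prove a de Rham decomposition theorem for complete Sasaki manifolds, and extend the irregular case of the generalized Frankel conjecture to nonnegative orthogonal bisectional curvature.
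\end{abstract}

\section{Introduction}

The theorems of de Rham and Berger reduce a complete simply connected K\"ahler manifold to a product of factors whose holonomy groups come from a short list. In Sasaki geometry the relevant holonomy is that of the transverse K\"ahler metric, and the place of the product is taken by the join \cite{WZ}, \cite{BGO}. The join of two compact manifolds is only defined when their Reeb flows are periodic. For an irregular Sasaki manifold, such as the Einstein examples found in \cite{GMSW}, the space of Reeb orbits is not Hausdorff, and one would like to know which holonomy groups can occur.

In their proof of the generalized Frankel conjecture in Sasaki geometry, He and Sun \cite{HS2} showed that a compact reducible Sasaki manifold is quasi-regular provided each transverse factor is flat or has positive Ricci curvature. They asked whether all compact irregular Sasaki manifolds, or at least the simply connected ones, are irreducible. Boyer, Huang, Legendre and T\o nnesen-Friedman \cite{BHLT} proved quasi-regularity when each of two factors has an automorphism group of dimension greater than one, which covers the toric case. They left the general question open. Here we answer both forms of it, and the answer depends on the arithmetic of the Reeb flow.

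Let $(M,\xi,\eta,g)$ be a compact Sasaki manifold with contact bundle $\cD=\ker\eta$. The closure of the Reeb flow in the isometry group is a torus $T\cong\R^r/\Z^r$, and $M$ is irregular exactly when the \emph{rank} $r$ is at least two. We call the coordinates $\nu_1,\dots,\nu_r$ of $\xi$ the \emph{frequencies}. They are linearly independent over $\Q$, and the \emph{frequency field}
\[
K=\Q(\nu_2/\nu_1,\dots,\nu_r/\nu_1)\subset\R
\]
does not depend on the choice of coordinates. Our main result is

\begin{thm}\label{T-main}
Let $M$ be a compact irregular Sasaki manifold of dimension $2n+1$. Then there is a parallel orthogonal decomposition $\cD=\cD_1\oplus\cD_2$, with complex ranks $m\ge1$ and $k\ge0$, such that $\cD_2$ is flat and the restricted transverse holonomy group is the full unitary group $U(m)$ of $\cD_1$. If $k>0$, then
\begin{enumerate}
\item $K$ is a totally real number field, and its degree $d\ge r$ satisfies $r+dk\le n+1$;
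\item $\pi_1(M)$ has a normal free abelian subgroup of rank at least $2dk$;
\item every leaf of the foliation tangent to $\cD_1\oplus\R\xi$ is dense.
\end{enumerate}
\end{thm}

In particular the holonomy is $U(n)$, and $M$ is irreducible, if $\pi_1(M)$ does not contain $\Z^4$, if $\dim M\le5$, or if some frequency ratio is not a totally real algebraic number. So the question of He and Sun has a positive answer for simply connected manifolds. In general the answer is negative, and the restrictions above are sharp.

\begin{thm}\label{T-examples}
Let $\nu_1=1,\nu_2,\dots,\nu_r$, with $r\ge2$, be real numbers which are linearly independent over $\Q$ and generate a totally real number field of degree $d$. Let $k\ge1$ and $n$ satisfy $r+dk\le n+1$. Then there is a compact reducible Sasaki manifold of dimension $2n+1$ with frequencies proportional to $(\nu_1,\dots,\nu_r)$, restricted transverse holonomy $U(n-k)$, and fundamental group $\Z^{2dk}$.
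\end{thm}

Taking $r=d=2$, and adding the irregular weighted spheres, we find that the restricted holonomy groups of compact irregular Sasaki manifolds of dimension $2n+1$ are precisely
\[
U(m),\qquad n/2<m\le n.
\]
The smallest reducible example is an $S^3$-bundle over an abelian surface. The sphere bundles we use are fiber joins in the sense of Yamazaki \cite{Ya}, whose Sasaki geometry was studied in \cite{BHLT}, \cite{BT}. The new point is to take as base an abelian variety with real multiplication by $K$, and to match the Reeb field with that multiplication.

A local de Rham theorem is known for K-contact structures, see \cite{Ga}, \cite{Ko}. A global one was proved in \cite{BHLT} for compact Sasaki manifolds under the assumption on automorphisms mentioned above. We show that completeness suffices.

\begin{thm}\label{T-deRham}
Let $M$ be a complete simply connected Sasaki manifold whose contact bundle is the orthogonal sum of two nonzero parallel complex subbundles. Then there are complete simply connected Sasaki manifolds $(M_i,\xi_i,\eta_i,g_i)$, $i=1,2$, and a principal $\R$- or $S^1$-bundle $\Pi:M_1\times M_2\to M$, with action generated by $\xi_1-\xi_2$, which induces the given decomposition and satisfies
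\[
\Pi^*\eta=\eta_1+\eta_2,\qquad \Pi^*g^T=g_1^T+g_2^T.
\]
If $M$ is compact, then $M_1$ and $M_2$ are compact and quasi-regular, and $M$ is their join.
\end{thm}

As an application of Theorem \ref{T-main} we weaken the curvature hypotheses in the two results of \cite{HS2} on irregular manifolds.

\begin{thm}\label{T-curvature}
Let $M$ be a compact irregular Sasaki manifold of dimension $2n+1$.
\begin{enumerate}
\item If $Ric^T\ge0$, then $\pi_1(M)$ is finite and the transverse holonomy is $U(n)$.
\item If $n\ge2$ and the transverse orthogonal bisectional curvature is nonnegative, then $\pi_1(M)$ is finite and the universal cover is a weighted Sasaki sphere, up to transverse K\"ahler deformation.
\end{enumerate}
\end{thm}

The second part relies on work of Huang \cite{Hu}, who reached this conclusion under additional irreducibility hypotheses by building on \cite{HS1}, \cite{HS2}.

The proof of Theorem \ref{T-main} goes as follows. Integrality of isotropy weights shows that $T$ moves only one transverse factor. If there is a complementary factor of rank $k$, then $\xi$, viewed as a linear form, divides a Duistermaat--Heckman polynomial $k$ times. This polynomial has rational coefficients, so $K$ is a number field, and the Hodge index theorem shows that it is totally real. The same computation forces characteristic numbers of the complementary factor to vanish, so that this factor can be deformed to a flat one. An argument of Bieberbach type then produces the subgroup of $\pi_1(M)$ and shows that no deformation was needed. We do not describe all the manifolds with $k>0$, and the following remains open.

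\begin{prob}
If $k>0$, are the K\"ahler quotients of $M$ by $T$ always fibered by finite quotients of abelian varieties with real multiplication by $K$?
\end{prob}

In Section \ref{S2} we study splittings in general and prove Theorem \ref{T-deRham}. Theorem \ref{T-main} is proved in Section \ref{S3}, and Theorems \ref{T-examples} and \ref{T-curvature} in Section \ref{S4}.

\section{Splittings and the Reeb torus}\label{S2}

We refer to \cite{BG} for background. All manifolds are connected. We write $g=\eta\otimes\eta+g^T$, denote by $\Phi$ the complex structure of $\cD$, and put $\omega=d\eta$, which is twice the K\"ahler form of $g^T$. For a vector $X$ we put $\bar X=X-\eta(X)\xi\in\cD$. The transverse Levi-Civita connection $\nabla^T$ on $\cD$ is locally the pull-back of the Levi-Civita connection of the K\"ahler manifold of Reeb orbits. The words parallel, flat and holonomy refer to $\nabla^T$. Following \cite{HS2}, $M$ is \emph{reducible} if $\cD$ has a nonzero proper parallel subbundle.

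\begin{defi}
A \emph{splitting} is an orthogonal decomposition $\cD=\cD_1\oplus\cD_2$ into nonzero parallel $\Phi$-invariant subbundles.
\end{defi}

Given a splitting, write $\omega=\omega_1+\omega_2$ accordingly. By the local de Rham theorem and the Poincar\'e lemma, $M$ is covered by \emph{product charts} $I\times V_1\times V_2$ in which $g^T$ is the product of K\"ahler metrics on $V_1$ and $V_2$, and
\[
\xi=\partial_t,\qquad \eta=dt+\alpha_1+\alpha_2,\qquad d\alpha_i=\omega_i,
\]
with $\alpha_i$ a form on $V_i$. Thus $\cD_i\oplus\R\xi$ is tangent to a foliation $\cF_i$. Its leaves are Sasaki manifolds, and they are complete if $M$ is.

We first prove Theorem \ref{T-deRham}. For related decomposition theorems for foliations see \cite{BH}. The Stokes argument at the end of the proof is of the kind used in \cite{BL}.

\begin{proof}[Proof of Theorem \ref{T-deRham}]
Let $n_i$ be the complex rank of $\cD_i$, and let $\cP\to M$ be the $U(n_1)\times U(n_2)$-bundle of adapted unitary frames. Let $\cX_i$ be the vector space of vector fields on $\cP$ spanned by the horizontal lift of $\xi$, the fundamental fields of $\fu(n_i)$, and the fields whose value at a frame $u$ is the horizontal lift of $u(v)\in\cD_i$, for a fixed $v\in\C^{n_i}$. The projection to $M$ of an element of $\cX_i$ has constant length. Since $M$ is complete and the fibers of $\cP$ are compact, all these fields are complete.

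Over a product chart $\cP$ is $I\times\cP(V_1)\times\cP(V_2)$, where $\cP(V_i)$ is the unitary frame bundle of $V_i$. A basis of $\cX_i$ is then a $t$-independent framing of $I\times\cP(V_i)$. Hence $\cX_i$ spans an integrable distribution, and $[\cX_1,\cX_2]=0$. Let $G_i$ be the group generated by the flows of elements of $\cX_i$. The groups $G_1$ and $G_2$ commute, and the orbit $\cP_i=G_iu$ of a fixed frame $u$ is a leaf. Define
\[
\cP_1\times\cP_2\to\cP,\qquad (\gamma_1u,\gamma_2u)\mapsto \gamma_1\gamma_2u.
\]
This is well defined, because $\gamma_1\gamma_2u=\gamma_1(\gamma_2u)=\gamma_2(\gamma_1u)$. It sends $(e^{Y_1}\gamma_1u,e^{Y_2}\gamma_2u)$ to $e^{Y_1}e^{Y_2}\gamma_1\gamma_2u$ for $Y_i\in\cX_i$, so it is smooth with differential $(Y_1,Y_2)\mapsto Y_1+Y_2$. It is also $U(n_1)\times U(n_2)$-equivariant.

The quotient $\cP_i/U(n_i)$ is a Sasaki manifold, locally isomorphic to $I\times V_i$. It is complete, since $\cP_i$ is a leaf in the complete manifold $\cP$. Let $M_i$ be its universal cover. We obtain a map $\Pi:M_1\times M_2\to M$ with $\Pi^*\eta=\eta_1+\eta_2$, $\Pi^*g^T=g_1^T+g_2^T$ and $\Pi^*\omega_i=d\eta_i$. It is a Riemannian submersion for the complete metric
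\[
g_1^T+g_2^T+(\eta_1+\eta_2)^2+(\eta_1-\eta_2)^2,
\]
and therefore a fiber bundle \cite{He}. As $M$ is simply connected, the fibers are connected, so they are the orbits of $\xi_1-\xi_2$. The flow of this field preserves the horizontal distribution $\ker(\eta_1-\eta_2)$ and so commutes with horizontal transport. Hence all orbits have the same stabilizer in $\R$, and $\Pi$ is a principal $\R$- or $S^1$-bundle.

Suppose $M$ is compact. If the group were $\R$, then $\Pi$ would have a section $s$, and $\eta=\beta_1+\beta_2$ with $\beta_i=s^*\eta_i$ and $d\beta_i=\omega_i$. The form $\beta_1\wedge\omega_1^{n_1}$ is closed and $\omega_2^{n_2}$ would be exact, and likewise with the indices exchanged. Then $\int_M\eta\wedge\omega_1^{n_1}\wedge\omega_2^{n_2}=0$, which is absurd. So the group is $S^1$. It follows that $M_1\times M_2$ is compact and that both Reeb flows are periodic.
\end{proof}

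From now on $M$ is compact and irregular. Let $\ft$ be the Lie algebra of $T$, with the rational structure given by the lattice $\ft_\Z=\ker\exp$. We shall use repeatedly that \emph{$\xi$ lies in no proper rational subspace of $\ft$}. Passing to a finite cover replaces $T$ by an isogenous torus, and changes neither $r$ nor $K$. The moment map $\mu:M\to\ft^*$ has components $\mu^X=\eta(X)$, which satisfy
\[
d\mu^X=-\iota_X\omega,\qquad \mu^\xi=1.
\]
For $X\in\ft$, the field $\bar X$ descends locally to a holomorphic Killing field of $g^T$.

Let $\ft_q$ be the isotropy algebra at $q$, which is a rational subspace. We call $q$ \emph{periodic} if its Reeb orbit is closed, that is, if $\ft=\ft_q\oplus\R\xi$. In this case $\ft_q=\ker\mu(q)$. Consequently
\begin{equation}\label{E-span}
\ft_p+\ft_q=\ft\qquad\text{if $p,q$ are periodic and }\mu(p)\ne\mu(q).
\end{equation}
There are only finitely many isotropy algebras. We call $X\in\ft$ \emph{generic} if it lies in none of the proper subspaces of the form $\ft_q+\R\xi$. The zeros of $\bar X$, which are the critical points of $\mu^X$, are then exactly the periodic points. Not every point is periodic, because $T$ acts freely on a dense open set and $r\ge2$.

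\begin{lem}\label{L-basic}
If $X$ is generic, then $Ric^T(\bar X,\bar X)>0$ at some point. Moreover a finite cover of $T$ acts on the universal cover $\widetilde M$.
\end{lem}

\begin{proof}
The field $\bar X$ has zeros but does not vanish identically, so it is not parallel. The first claim follows by integrating Bochner's formula
\[
\tfrac12\Delta|\bar X|^2=|\nabla^T\bar X|^2-Ric^T(\bar X,\bar X).
\]
Let $p$ and $q$ be a maximum and a minimum point of $\mu^X$. A loop in $T$ which fixes $p$ or $q$ has null-homotopic orbits. By \eqref{E-span} such loops generate a subgroup of finite index in $\pi_1(T)$, and the corresponding cover of $T$ acts on $\widetilde M$.
\end{proof}

The next lemma is close to \cite[Theorem 1.1]{BHLT}, which is proved using the moment cone. We give a direct argument.

\begin{lem}\label{L-one}
For any splitting of a compact irregular Sasaki manifold there is an index $i$ such that $\bar X$ is a section of $\cD_i$ for all $X\in\ft$.
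\end{lem}

\begin{proof}
Write $\bar X=X_1+X_2$. The Reeb flow preserves the splitting, hence so does $T$. Therefore in a product chart $X_i$ is a holomorphic Killing field on $V_i$. In particular $X_1$ and the skew-Hermitian endomorphism $S(X)=\nabla^TX_1|_{\cD_1}$ are parallel along $\cF_2$. Also, $X_i$ vanishes identically if its $1$-jet vanishes at one point.

Fix a periodic point $p$, and let $C$ be the closure of the leaf of $\cF_2$ through $p$. It is a compact union of leaves. On $C$ all the fields $X_1$ vanish, and the characteristic polynomial of $S(X)$ is constant. At a periodic point $q$, the endomorphisms $S(X)$ with $X\in\ft_q$ give the isotropy representation on $\cD_1$, while $S(\xi)=0$. Diagonalizing at $p$, we find linear forms $\chi_j\in\ft^*$ with $\chi_j(\xi)=0$ such that $S(X)$ has eigenvalues $2\pi\sqrt{-1}\chi_j(X)$ at every point of $C$. It follows that $\chi_j$ is integer valued on $\ft_q\cap\ft_\Z$ for every periodic $q\in C$.

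If $\mu$ is constant on $C$, then each $X_2$ vanishes along the leaf through $p$. It then vanishes near $p$, and so everywhere. Otherwise choose a generic $X$ such that $\mu^X$ is not constant on $C$, and let $q_\pm$ be a maximum and a minimum point of $\mu^X|_C$. At $q_\pm$ the form $d\mu^X$ vanishes on $\cD_2$, so $X_2=0$ there. As $X_1=0$ on $C$, both points are periodic. By \eqref{E-span} each $\chi_j$ is a rational linear form on $\ft$. It vanishes at $\xi$, so it is zero. Hence every $X_1$ has zero $1$-jet at $p$ and vanishes identically.
\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{S3}

Until the last step of the proof we assume that $M$ is compact and irregular, and that
\begin{equation}\label{E-setting}
\cD=\cD_1\oplus\cD_2\ \text{ is a splitting with $\bar X\in\Gamma(\cD_1)$ for all $X\in\ft$.}
\end{equation}
Let $m$ and $k$ be the complex ranks of $\cD_1$ and $\cD_2$. The orbits of $T$ lie in the leaves of $\cF_1$, and $\cF_1$ has the transverse K\"ahler form $\omega_2$.

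We begin by passing to a K\"ahler quotient. Regard $\mu$ as a map to the affine hyperplane $\{y\in\ft^*:\langle y,\xi\rangle=1\}$. It is a submersion at $q$ if and only if $\ft_q=0$. So the regular values in $\mu(M)$ form a nonempty open set, and we can choose one, say $x$, on a rational ray. After a $\cD$-homothety $(\eta,\xi)\mapsto(a\eta,\xi/a)$, which does not change $T$, $K$ or $\nabla^T$, we may assume that $x$ is rational. Put
\[
\lambda(y)=\langle y,\xi\rangle,\qquad y\in\ft^*.
\]
Since $\lambda(x)=1$, the field $K$ is generated by the numbers $\lambda(y)$ with $y$ rational.

Let $Z$ be a component of $\mu^{-1}(x)$. The torus acts locally freely on $Z$, and $B=Z/T$ is a K\"ahler quotient of the cone over $M$. It is a compact K\"ahler orbifold of complex dimension
\[
N=n+1-r,
\]
with K\"ahler form $\kappa$ induced by $\omega$. The orthogonal complement $\cH$ of the orbits in $TZ$ consists of the vectors in $\cD$ which are orthogonal to all $\bar X$ and $\Phi\bar X$. It contains $\cD_2$. The Levi-Civita connection of $B$ is obtained by projecting $\nabla^T$ to $\cH$, so $\cD_2$ descends to a parallel subbundle of $TB$. Correspondingly $\kappa=\kappa_1+\kappa_2$, with $\kappa_i$ parallel and induced by $\omega_i$.

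Let $\Theta$ be the $\ft$-valued curvature form of the connection $\cH$ on $Z\to B$, and put $c(y)=\langle y,\Theta\rangle$. If $y$ is rational, then $c(y)$ represents a class in $H^2(B,\Q)$.

\begin{lem}\label{L-curv}
The forms $c(y)$ have type $(1,1)$, $c(x)=\kappa$, and
\[
c(y)=\lambda(y)\kappa_2+\beta(y),\qquad\text{where }\iota_v\beta(y)=0\text{ for all }v\in\cD_2.
\]
\end{lem}

\begin{proof}
Let $\vartheta$ be the connection form. For $X\in\ft$ we have $g(X,\vartheta(\cdot))=\mu^X\eta+g^T(\bar X,\cdot)$ on $Z$. Taking exterior derivatives and evaluating on $v,w\in\cH$ gives
\[
g(X,\Theta(v,w))=g(X,\xi)\,\omega(v,w)+2g^T(\nabla^T_v\bar X,w).
\]
The right side is $\Phi$-invariant, which proves the first claim. Taking $X=\xi$ gives $c(x)=\kappa$. If $v\in\cD_2$, then $\nabla^T_v\bar X=0$ for all $X$, so $\Theta(v,w)=\omega(v,w)\xi$.
\end{proof}

\begin{prop}\label{P-field}
$K$ is a totally real number field, and its degree $d$ satisfies $r\le d$ and $dk\le N$.
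\end{prop}

\begin{proof}
The volume polynomial $I(y)=\int_Bc(y)^N$ of Duistermaat and Heckman \cite{DH} has rational coefficients, and $I(x)>0$. By Lemma \ref{L-curv},
\begin{equation}\label{E-DH}
I(y)=\binom Nk\lambda(y)^kJ(y),\qquad J(y)=\int_B\kappa_2^k\wedge\beta(y)^{N-k}.
\end{equation}
Hence for every embedding $\sigma:K\to\C$ the $k$-th power of the conjugate linear form $\lambda^\sigma$ divides $I$. These forms are distinct and equal to $1$ at $x$, so no two are proportional. The finitely generated field $K$ therefore has at most $N/k$ embeddings in $\C$, and is a number field of degree $d\le N/k$. It contains the $r$ frequencies, so $d\ge r$. In particular $N_1=N-k$ is positive.

Fix a rational $y$. We show that $\lambda(y)$ is an eigenvalue of a rational matrix all of whose eigenvalues are real. This implies that $\lambda(y)$ is totally real, and so finishes the proof. The construction imitates the Jordan product on the N\'eron--Severi space of a polarized abelian variety. We use Hodge theory on the orbifold $B$, see \cite{Ba}.

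Consider the function $F(a)=\log\int_Ba^N$ on a neighborhood of $[\kappa]$ in $H^2(B,\R)$. Its derivatives $F''$ and $F'''$ at the rational point $[\kappa]$ are rational multilinear forms. We have
\[
F''(a,b)=N(N-1)\frac{\int ab\kappa^{N-2}}{\int\kappa^N}-N^2\frac{\int a\kappa^{N-1}\int b\kappa^{N-1}}{(\int\kappa^N)^2}.
\]
By the Hodge--Riemann relations, $F''$ is negative definite on $H^{1,1}_\R$ and positive definite on $(H^{2,0}\oplus H^{0,2})_\R$, and these spaces are orthogonal. For $\alpha\in H^{1,1}_\R$ define an endomorphism $A_\alpha$ of $H^2(B,\R)$ by
\[
F'''(\alpha,a,b)=-2F''(A_\alpha a,b).
\]
The Weil operator is $+1$ on the first of the two spaces and $-1$ on the second. It preserves $F$ and fixes $[\kappa]$ and $\alpha$, so it commutes with $A_\alpha$. Thus $A_\alpha$ preserves both spaces and is self-adjoint for a definite form on each. Its eigenvalues are therefore real. It is rational if $\alpha$ is, and $A_{[\kappa]}$ is the identity by homogeneity.

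Put $\delta=c(y)-\lambda(y)\kappa$, so that $A_{[c(y)]}=\lambda(y)+A_{[\delta]}$. Since $[\kappa_2]\ne0$, it suffices to show that $A_{[\delta]}[\kappa_2]=0$. The form $\beta_s=\kappa_1+s\delta$ is annihilated by $\cD_2$. For $(s,t)$ near $(0,1)$ and a harmonic $2$-form $b$, the derivative of $F$ at $[\beta_s+t\kappa_2]$ in the direction $[b]$ is therefore
\begin{equation}\label{E-derivative}
N_1\frac{\int b\wedge\beta_s^{N_1-1}\wedge\kappa_2^k}{\int\beta_s^{N_1}\wedge\kappa_2^k}
+\frac kt\,\frac{\int b\wedge\beta_s^{N_1}\wedge\kappa_2^{k-1}}{\int\beta_s^{N_1}\wedge\kappa_2^k}.
\end{equation}
Pointwise we have $k\,b\wedge\beta_s^{N_1}\wedge\kappa_2^{k-1}=\langle b,\kappa_2\rangle\,\beta_s^{N_1}\wedge\kappa_2^k$. As $\kappa_2$ is parallel, the Weitzenb\"ock formula shows that the function $\langle b,\kappa_2\rangle$ is harmonic, hence constant. So the second term of \eqref{E-derivative} does not depend on $s$, while the first does not depend on $t$. Applying $\partial_s\partial_t$ gives $F'''([\delta],[\kappa_2],[b])=0$ for all $b$, as required.
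\end{proof}

Next we study the geometry of $\cD_2$. In the rest of this section \emph{basic} means basic for $\cF_1$. We need the following results from \cite[Section 3]{EK}.

\begin{thm}[El Kacimi-Alaoui]\label{T-EK}
Consider a foliation of complex codimension $k$ on a compact manifold, with transverse K\"ahler form $\omega_2$, whose basic cohomology in degree $2k$ is nonzero. Then this group is one-dimensional, and the Hodge theorem and the K\"ahler identities hold for basic forms. Every closed real basic $(1,1)$-form in the basic class of the Ricci form is the Ricci form of a transverse K\"ahler form $\omega_2+dd^c\phi$, with $\phi$ basic.
\end{thm}

\begin{prop}\label{P-flat}
There is a basic function $\phi$ such that $\omega_2+dd^c\phi$ is a flat transverse K\"ahler form for $\cF_1$.
\end{prop}

\begin{proof}
We have $d(\eta\wedge\omega_1^m)=\omega_2\wedge\omega_1^m$, and the product of $\omega_2$ with a basic $(2k-1)$-form is zero. So the functional $\gamma\mapsto\int_M\gamma\wedge\eta\wedge\omega_1^m$ on basic $2k$-forms descends to basic cohomology. It follows that a nonnegative basic $2k$-form with zero basic class vanishes. In particular $[\omega_2^k]\ne0$, and Theorem \ref{T-EK} applies. For a closed basic $2p$-form $\theta$ with $1\le p\le k$, define $s(\theta)\in\R$ by
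\[
[\theta\wedge\omega_2^{k-p}]=s(\theta)[\omega_2^k].
\]
Basic forms descend to $B$, because the orbits of $T$ are tangent to $\cF_1$. Lemma \ref{L-curv} and Stokes' theorem give
\[
I_\theta(y):=\int_B\theta\wedge c(y)^{N-p}=\binom{N-p}{k-p}s(\theta)\lambda(y)^{k-p}J(y).
\]
Suppose that $\theta$ is a product of Chern forms of $(\cD_2,\nabla^T)$. On $B$ it represents a characteristic class of the orbifold bundle $\cD_2\subset TB$, so $I_\theta$ has rational coefficients. If $s(\theta)\ne0$, then by \eqref{E-DH} the quotient $I/I_\theta$ is a nonzero multiple of $\lambda^p$ with rational coefficients. Comparing the coefficients of $y_1^p$ and $y_1^{p-1}y_2$ shows that $\nu_2/\nu_1$ is rational, a contradiction. Hence
\[
s(c_1)=0,\qquad\text{and}\qquad s(c_1^2)=s(c_2)=0\ \text{ if }k\ge2.
\]

Let $h$ be the basic harmonic representative of $c_1$. Its trace is constant, so $s(c_1)=0$ says that $h$ is primitive. If $k=1$ this means $h=0$. If $k\ge2$, then $-h^2\wedge\omega_2^{k-2}$ is a positive multiple of $|h|^2\omega_2^k$, and $s(c_1^2)=0$ again gives $h=0$. By Theorem \ref{T-EK} there is a Ricci-flat transverse K\"ahler form $\omega_2'=\omega_2+dd^c\phi$. For $k=1$ it is flat. For $k\ge2$ the form $c_2(\omega_2')\wedge(\omega_2')^{k-2}$ is a positive multiple of $|Rm(\omega_2')|^2(\omega_2')^k$. Its basic class is zero since $s(c_2)=0$, so $\omega_2'$ is flat.
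\end{proof}

To exploit flatness we need a lemma on discrete groups. Its proof is Auslander's dilation argument \cite{Au}; see \cite{Kou} for a similar statement about flat de Rham factors. Recall the theorem of Zassenhaus \cite[Theorem 8.16]{Ra}: a Lie group has a neighborhood of the identity whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup.

\begin{lem}\label{L-group}
Let a Lie group $Q$ act orthogonally on a Euclidean vector space $W$, and let $\Delta\subset W\rtimes Q$ be a discrete cocompact subgroup. Let $P$ be the identity component of the closure of the image of $\Delta$ in $Q$. Then $P$ is abelian and acts trivially on $W$, and $\Lambda=\Delta\cap(W\rtimes P)$ is cocompact in $W\rtimes P=W\times P$.
\end{lem}

\begin{proof}
Let $\bar P$ be the closure in question. Then $\Delta$ is cocompact in $W\rtimes\bar P$, of which $W\rtimes P$ is an open subgroup. So $\Lambda$ is cocompact in $W\rtimes P$, and its image in $P$ is dense.

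Choose a Zassenhaus neighborhood $U_W\times U_P$ in $W\rtimes P$. The elements of $\Lambda$ with image in $U_P$ generate a subgroup $\Lambda'$ whose image is dense in the connected group $P$. Every coset of $\Lambda'$ in $\Lambda$ then has an element with image in $U_P$, so $\Lambda'=\Lambda$. Any finite set of these generators is moved into $U_W\times U_P$ by an automorphism $(w,q)\mapsto(\epsilon w,q)$. It thus generates a nilpotent group of class at most $\dim W+\dim P$. Hence $\Lambda$ and $P$ are nilpotent, and $P$ acts on $W$ through a torus.

Let $W'$ be the quotient of $W$ by the subspace of $P$-fixed vectors, and suppose $W'\ne0$. The group $\Lambda$ acts cocompactly on $W'$ by affine isometries with commuting linear parts. By density it has an element $\gamma$ whose linear part $\gamma_*$ does not have eigenvalue $1$ on $W'$. If an element of $\Lambda$ acted as a translation by $v\ne0$, its iterated commutators with $\gamma$ would act as the translations by $(\gamma_*-1)^jv\ne0$, contradicting nilpotency. Commutators act as translations, so $\Lambda$ acts on $W'$ through an abelian group. It then fixes the unique fixed point of $\gamma$, contradicting cocompactness. So $P$ acts trivially on $W$.

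The commutators of elements of $\Lambda$ now lie in the discrete group $\Lambda\cap P$. By density the commutator map of $P$ takes values in this group, and by connectedness it is constant.
\end{proof}

\begin{prop}\label{P-lattice}
Assume \eqref{E-setting} and that $\cD_2$ is flat. Then every leaf of $\cF_1$ is dense, and $\pi_1(M)$ has a normal free abelian subgroup of rank at least $2dk$.
\end{prop}

\begin{proof}
Let $\cG$ be the Lie group of Sasaki automorphisms of $\widetilde M$ which preserve $\cD_2$. It acts properly, so $\Gamma=\pi_1(M)$ is a discrete cocompact subgroup. By Lemma \ref{L-basic} the closure of the Reeb flow in $\cG$ is a compact torus $\widetilde T$ isogenous to $T$. It is central in $\cG$.

Let $W\cong\C^k$ be the space of parallel sections of $\cD_2$ over $\widetilde M$. The projection to $\cD_2$ is a closed $W$-valued $1$-form, so it equals $dz$ for a submersion $z:\widetilde M\to W$. There is a homomorphism $\rho:\cG\to W\rtimes U(W)$ with $z\circ\gamma=\rho(\gamma)\circ z$, and $\widetilde T\subset\ker\rho$. For $w\in W$ put
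\[
\hat w=w-\omega_2(w,z)\,\xi.
\]
This field preserves $\eta$, and in a product chart it projects to a translation of $V_2$. So it is an infinitesimal automorphism, and it is complete. Its time one map $\exp\hat w$ covers the translation by $w$. In particular $\widetilde M\cong W\times z^{-1}(0)$, so the fibers of $z$ are connected. They are the leaves of the lift of $\cF_1$.

We have $[\hat w,\hat w']=\omega_2(w,w')\xi$. An element $\gamma\in\cG$ carries $\hat w$ to $\widehat{\gamma_*w}$ plus a constant multiple of $\xi$, and the elements of $\ker\rho$ preserve each $\hat w$. It follows that $\cG/\widetilde T=W\rtimes Q$, where $Q$ is the stabilizer of $0\in W$.

Apply Lemma \ref{L-group} to the image of $\Gamma$ in $\cG/\widetilde T$. We get a connected abelian group $W\times P$, with $\rho$ trivial on $P$, and a cocompact lattice $\Lambda$ in it. Its Lie algebra $\fa=W\oplus\mathfrak p$ has a rational structure, given by the lattice $\fa_\Z=\exp^{-1}(\Lambda)$. The preimage $\cN\subset\cG$ of $W\times P$ is a central extension by $\widetilde T$, and it is normalized by $\Gamma$. The bracket of vector fields defines an alternating map $\Omega:\fa\times\fa\to\ft$, and
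\begin{equation}\label{E-Omega}
\Omega(w,v)=\omega_2(w,v_W)\,\xi\qquad(w\in W,\ v\in\fa),
\end{equation}
where $v_W$ is the component of $v$ in $W$. For $u,v\in\fa_\Z$ the element $\exp\Omega(u,v)$ is a commutator of elements of $\Gamma$, so it lies in the finite group $\Gamma\cap\widetilde T$. Thus \emph{$\Omega$ is rational}.

Suppose that the projection of $\Lambda$ to $W$ is not dense. Then there is $w\ne0$ in $W$ such that $\ell(v)=\omega_2(w,v_W)$ is integer valued on $\fa_\Z$. The subspace
\[
\{X\in\ft:\ \Omega(u,\cdot)=\ell(\cdot)X\text{ for some }u\in\fa\}
\]
is rational, and it contains $\xi$ by \eqref{E-Omega}. So it is all of $\ft$. But evaluating at a vector $w'\in W$ with $\ell(w')\ne0$ shows, again by \eqref{E-Omega}, that it is contained in $\R\xi$. This contradicts $r\ge2$. Hence $\rho(\Gamma)$ contains a dense group of translations, and the leaves of $\cF_1$ are dense.

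For each embedding $\sigma:K\to\R$ let $\xi^\sigma\in\ft$ be the conjugate of $\xi$, and put
\[
\fa_\sigma=\{u\in\fa:\ \Omega(u,\fa)\subset\R\xi^\sigma\}.
\]
By Proposition \ref{P-field} there are $d$ such embeddings, and no two of the $\xi^\sigma$ are proportional. So $\Omega(\fa_\sigma,\fa_\tau)=0$ for $\sigma\ne\tau$. On $\fa_\sigma$ the form $\Omega$ is $\xi^\sigma$ times a scalar alternating form. Since $\Omega$ is rational, these subspaces and scalar forms are conjugate to each other, so the forms have the same rank. When $\sigma$ is the given inclusion we have $W\subset\fa_\sigma$, so this rank is at least $2k$. Choose in each $\fa_\sigma$ a subspace of dimension $2k$ on which $\Omega$ is nondegenerate. These $d$ subspaces are mutually orthogonal, so they are independent modulo the radical $R=\{u:\Omega(u,\fa)=0\}$. Hence $\dim\fa/R\ge2dk$.

If $\exp u=1$ in $W\times P$, then $\exp\Omega(u,v)=1$ for all $v\in\fa$, and so $u\in R$. Therefore $\Lambda=\fa_\Z/\ker\exp$ has rank at least $2dk$. Finally, $\Gamma\cap\cN$ is a normal subgroup of $\Gamma$ and a central extension of $\Lambda$ by a finite group. Its center has finite index. For a suitable integer $j$, the $j$-th powers in this center form a characteristic free abelian subgroup with the same rank as $\Lambda$.
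\end{proof}

The last ingredient is the algebraic form of Berger's classification, see \cite{Si} and \cite[Chapter 10]{Be}. Its use for connections such as $\nabla^T$ is standard; compare \cite{Ga}.

\begin{thm}[Berger, Simons]\label{T-Berger}
Let $\fh\subset\fu(m)$ be a subalgebra acting irreducibly on $\R^{2m}$, and let $\mathcal R$ be the space of algebraic curvature tensors with values in $\fh$. Suppose that these values span $\fh$, and that $\fh\ne\fu(m)$. Then either all elements of $\mathcal R$ are Ricci-flat, or $m\ge2$ and $\mathcal R$ is spanned by one $\fh$-invariant Einstein tensor with nonzero scalar curvature.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T-main}]
By the Ambrose--Singer theorem the holonomy algebra of $\nabla^T$ is spanned by the values of algebraic curvature tensors. As in the Riemannian case, the Bianchi identity then gives a canonical decomposition of $\cD$ over $\widetilde M$ into a flat summand and nonflat irreducible summands, and the holonomy algebra is the direct sum of its restrictions to these. All summands are $\Phi$-invariant. The deck group permutes them, so they are defined on a finite cover of $M$. By Lemma \ref{L-one}, one summand $\cD_1$ contains all the fields $\bar X$. By Lemma \ref{L-basic} it is not the flat one, so it is irreducible. Since it is singled out by $\ft$, it descends to $M$. Let $\cD_2$ be its orthogonal complement.

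Suppose $k>0$. Then \eqref{E-setting} holds, and Proposition \ref{P-field} gives (1). With $\phi$ as in Proposition \ref{P-flat}, the transverse K\"ahler deformation $\eta'=\eta+d^c\phi$ is a Sasaki structure with the same Reeb field, and $d\eta'=\omega_1+\omega_2'$. It satisfies \eqref{E-setting} with the same foliation $\cF_1$ and with flat second summand. Proposition \ref{P-lattice} applied to $\eta'$ gives (2) and (3). By (3) the basic function $\phi$ is constant, so $\cD_2$ is itself flat.

It remains to show, for any $k\ge0$, that the holonomy algebra of $\cD_1$ is $\fu(m)$. Suppose it is not. By Lemma \ref{L-basic} the Ricci curvature of $\cD_1$ is positive on some vector, so the second alternative of Theorem \ref{T-Berger} holds. Over $\widetilde M$ the curvature of $\cD_1$ is then a function times a parallel Einstein tensor, and the function is constant by Schur's lemma. Thus the leaves of $\cF_1$ (or $M$ itself, if $k=0$) are complete and transversely locally symmetric, with positive transverse Einstein constant. After a $\cD$-homothety they are Sasaki--Einstein, so their universal covers are compact by Myers' theorem. By Takahashi \cite{Ta}, a compact simply connected Sasaki manifold which is transversely locally symmetric is regular. So every Reeb orbit in $M$ is closed, a contradiction.
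\end{proof}

\section{Proofs of Theorems \ref{T-examples} and \ref{T-curvature}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T-examples}]
Let $K=\Q(\nu_2,\dots,\nu_r)$, with ring of integers $\mathcal O$ and embeddings $\sigma_1,\dots,\sigma_d:K\to\R$, where $\sigma_1$ is the inclusion. Put $l=n+1-dk\ge r$. Define $a_1,\dots,a_l\in K$ by $a_j=\nu_j+c$ for $2\le j\le r$ and $a_j=1$ otherwise. Here $c$ is an integer so large that all $\sigma_i(a_j)$ are positive.

The maps $\sigma_i$ embed $(\mathcal O\oplus\sqrt{-1}\,\mathcal O)^k$ as a lattice in $(\C^k)^d$. Write points of this space as $z=(z_1,\dots,z_d)$, and consider the positive Hermitian forms
\[
H_j(z)=\sum_{i=1}^d\sigma_i(a_j)|z_i|^2.
\]
On the lattice, the imaginary parts of the associated sesquilinear forms are traces of elements of $K$, hence rational. They are integer valued on a suitable multiple $\Lambda$ of the lattice. By the Appell--Humbert theorem, the abelian variety $A=(\C^k)^d/\Lambda$ carries Hermitian holomorphic line bundles $L_j$ whose pull-backs to $(\C^k)^d$ are trivial, with fiber coordinate $w_j$ and squared norm $|w_j|^2e^{\pi H_j(z)}$.

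Let $M$ be the unit sphere bundle of $L_1\oplus\dots\oplus L_l$. It has dimension $2n+1$, and $\pi_1(M)=\Lambda\cong\Z^{2dk}$ because $l\ge2$. The complex Hessian of the squared norm is
\[
\sum_je^{\pi H_j}\Big(|dw_j+\pi w_j\partial H_j|^2+\pi|w_j|^2H_j(dz)\Big),
\]
which is positive definite off the zero section. So $M$ is strictly pseudoconvex. Define a smooth function $\Psi$ off the zero section by
\begin{equation}\label{E-Psi}
\sum_j|w_j|^2\exp\big(\pi H_j(z)-a_j\Psi\big)=1.
\end{equation}
Then $M=\{\Psi=0\}$, and the holomorphic flow $w_j\mapsto e^{a_j\tau}w_j$, $\tau\in\C$, adds $2\,\mathrm{Re}\,\tau$ to $\Psi$. With $d^c=\sqrt{-1}(\bar\partial-\partial)$, the form $\eta=\frac12d^c\Psi|_M$ is thus a contact form whose Reeb flow $w_j\mapsto e^{\sqrt{-1}a_jt}w_j$ preserves the CR structure. This is a Sasaki structure. Its frequencies are proportional to $(a_1,\dots,a_r)$, and so to $(\nu_1,\dots,\nu_r)$ in another integral basis.

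Open subsets of the slices $\{w_j=1\}$ serve as transverse holomorphic charts, and on them the transverse K\"ahler form is a constant multiple of $dd^c\Psi$. The coefficient of $|z_1|^2$ in $H_j$ is exactly $a_j$. Hence \eqref{E-Psi} involves $z_1$ and $\Psi$ only through $\Psi-\pi|z_1|^2$, and
\[
\Psi=\pi|z_1|^2+\psi(z_2,\dots,z_d,w)
\]
for some function $\psi$. The transverse metric is therefore locally a product with the flat factor $\C^k$. The components of $dz_1$ are globally defined parallel $1$-forms, so $M$ is reducible, and the flat summand in Theorem \ref{T-main} has rank $k'\ge k$. By part (2) of that theorem $2dk'\le\operatorname{rank}\pi_1(M)=2dk$. Thus $k'=k$, and the restricted holonomy group is $U(n-k)$.
\end{proof}

For instance, $K=\Q(\sqrt2)$, $k=1$ and $(a_1,a_2)=(1,2+\sqrt2)$ give a reducible irregular Sasaki manifold of dimension seven.

\begin{proof}[Proof of Theorem \ref{T-curvature}]
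(1) For $0<\epsilon\le1$ the metrics $g^T+\epsilon^2\eta\otimes\eta$ have bounded diameter. Their Ricci tensor is $Ric^T-2\epsilon^2g^T+2n\epsilon^4\eta\otimes\eta$. So $M$ has almost nonnegative Ricci curvature, which implies that $\pi_1(M)$ is virtually nilpotent \cite[Section 11]{BGT}. If $\pi_1(M)$ is infinite, we may pass to a finite cover and assume that there is a nonzero class in $H^1(M,\Z)$. The harmonic representative of this class is basic for the Reeb foliation \cite[Chapter 7]{BG}, and it is parallel by the transverse Bochner formula. By Theorem \ref{T-main} it vanishes on $\cD_1\oplus\R\xi$, so $k>0$. Integrating it gives a nonconstant map $M\to\R/\Z$ which is constant on the leaves of $\cF_1$. This contradicts Theorem \ref{T-main}(3). Hence $\pi_1(M)$ is finite, and $k=0$ by Theorem \ref{T-main}(2).

(2) Suppose $k>0$. For unit vectors $e\in\cD_1^{1,0}$ and $f\in\cD_2^{1,0}$, the vectors $e+f$ and $e-f$ are orthogonal. Since $\cD_2$ is flat, the curvature hypothesis for this pair reads $R^T(e,\bar e,e,\bar e)\ge0$. Adding orthogonal bisectional curvatures gives $Ric^T\ge0$, which contradicts (1). So the holonomy is $U(n)$.

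We use two results of Huang \cite[Proposition 2.2 and Theorem 1.2]{Hu} on compact Sasaki manifolds with $n\ge2$ and nonnegative transverse orthogonal bisectional curvature, where basic now refers to the Reeb foliation. First, every real basic harmonic $(1,1)$-form is parallel. Second, if the manifold is simply connected and $b_B^{1,1}=1$, then it is a weighted Sasaki sphere or a regular circle bundle over a Hermitian symmetric space.

Since the holonomy is $U(n)$, the first result gives $b^{1,1}_B=1$ for $M$ and for all its finite covers. So the basic class of the Ricci form is $c[\omega]$ for some $c\in\R$. By Theorem \ref{T-EK} for the Reeb foliation, there is a Sasaki metric with the same Reeb field and with transverse Ricci form $c\,\omega$. Lemma \ref{L-basic} for this metric gives $c>0$, and then $\pi_1(M)$ is finite by (1). The universal cover is compact and irregular, so by the second result it is a weighted Sasaki sphere.
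\end{proof}

\end{document}
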